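# Exact solution spaces for fractional-order resolvent problems with nonhomogeneous local Dirichlet data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a strongly elliptic pseudodifferential operator of order $2a$, $0<a<1$, with even $C^\tau$-symbol, and let $\Omega$ be a bounded $C^{1+\tau}$-domain. Grubb proved that the equation $(P-\lambda)u=f\in L_q(\Omega)$, with $(u/d^{a-1})|_{\partial\Omega}$ prescribed, is Fredholm solvable when $q<(1-a)^{-1}$ and $\tau>2a+1$. We prove this for all $1<q<\infty$ and for data of any order $s\ge0$, provided that $\tau>s+\max\{2a,a+1/q'\}$. The solution spaces are independent of $P$ and $\lambda$, and their boundary exponents are shown to be minimal. They are finite sums of transmission spaces, unless $a$ is rational with even denominator, where logarithms enter. We also obtain estimates uniform in $\lambda$, and we determine the exact space of boundary data for the evolution problem, which was left open by Abels and Grubb.

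## 0. Introduction

Let $P$ be a classical, strongly elliptic pseudodifferential operator of order $2a$ with even symbol, for instance $(-\Delta)^a$, $0<a<1$. The symbol is $C^\tau$ in $x$, and $\Omega\subset\mathbb R^n$ is a bounded $C^{1+\tau}$-domain with defining function $d$. We study the problem
$$
(P-\lambda)u=f\text{ in }\Omega,\quad u=0\text{ in }\mathbb R^n\setminus\Omega,\quad \gamma_0^{a-1}u\equiv\Gamma(a)(u/d^{a-1})|_{\partial\Omega}=\varphi. \tag{0.1}
$$
The boundary condition is due to Grubb [G15] and Abatangelo [A15]. The spectral parameter was introduced by Chan, Gómez-Castro and Vázquez [CGV21].

Let $\Sigma$ be the spectrum of the $L_2$-Dirichlet realization. Grubb [G23, Th. 5.4] showed that (0.1) defines a Fredholm operator from the transmission space $H_q^{(a-1)(2a)}(\overline\Omega)$ to $L_q(\Omega)\times B_q^{a+1/q'}(\partial\Omega)$, bijective for $\lambda\notin\Sigma$, when
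$$
q<(1-a)^{-1},\qquad \tau>2a+1. \tag{0.2}
$$
She also noted an extension to data of order $s<a-1/q'$. The restrictions (0.2) are kept in the later treatment of the heat equation by Abels and Grubb [AG25]. For $a\le\frac12$ they exclude $q=2$. The obstacle is that $\lambda u$, which behaves like $d^{a-1}$, must lie in the same space as $Pu$. A related barrier for $\varphi=0$ was found in [G19].

Write $\sigma=s+a+1/q'$ and $\mu_j=(2j+1)a-1$. Our results are the following.

**1)** *Solvability for all $q$ and higher $s$.* We construct a scale $X_q^t$, depending only on $a$ and $\Omega$, such that
$$
\{P-\lambda,\gamma_0^{a-1}\}\colon X_q^{s+2a}\to\bigl(\overline H_q^s(\Omega)+X_q^s\bigr)\times B_q^{\sigma}(\partial\Omega) \tag{0.3}
$$
is Fredholm with index $0$, and bijective exactly for $\lambda\notin\Sigma$, whenever
$$
1<q<\infty,\qquad s\ge0,\qquad \tau>\max\{s+2a,\sigma\}. \tag{0.4}
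$$
There are no exceptional values of $a$, $q$ or $s$. See Theorem 4.1. Unless $a$ is rational with even denominator, $X_q^t$ is the sum of the spaces $H_q^{\mu_j(t)}(\overline\Omega)$, where $j$ stops at the first integer $\mu_j$, if there is one.

**2)** *Optimality of the spaces.* For $s<a-1/q'$, the spaces in (0.3) are those of [G23]. So the theorem there holds already for $\tau>2a$. For $s\ge a-1/q'$ and $\lambda\ne0$, its statement fails for every $\varphi\neq0$. Moreover, each power and each logarithm in $X_q^{s+2a}$ is needed, even if only $f\in\overline H^s_q(\Omega)$ is considered. See Theorems 4.2 and 4.3.

**3)** *The parabolic trace space.* For $q<(1-a)^{-1}$, the space of boundary values of $L_p(I;H_q^{(a-1)(2a)})\cap H^1_p(I;L_q)$ is
$$
L_p(I;B_q^{a+1/q'}(\partial\Omega))\cap F_{p,q}^{(a+1/q')/2a}(I;L_q(\partial\Omega)).
$$
This settles the question raised in [AG25, Rem. 1.5]. Theorem 5.4 gives a version for all $q$.

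**4)** *Uniform estimates and evolution problems* in the whole range (0.4). See Theorems 5.3 and 5.5. These two theorems assume $\mathcal R$-boundedness of the resolvent of the homogeneous problem. That is known for $q=2$, and for all $q$ when the principal symbol is positive at $\partial\Omega$.

The condition $\tau>s+2a$ is inherited from the homogeneous theory in [AG23]. The condition $\tau>\sigma$ makes the class of boundary data independent of the choice of $d$. We do not prove that these conditions are necessary.

Spaces with prescribed asymptotics are classical on smooth manifolds; see Eskin [E81], Schulze [S91], and Chkadua and Duduchava [CD01]. We define them by local approximation in the manner of Campanato, which allows limited smoothness and critical exponents. Estimates for $P(d^a)$ on domains of finite smoothness go back to Abatangelo and Ros-Oton [AR20]. On the half-line, the special role of rational $a$ with odd denominator is known from Doney [D87]; see also Kuznetsov and Kwaśnicki [KK18]. For differential operators, the models for 3) and 4) are [AV64], [W02] and [DHP07].

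*Plan of the paper:* Section 1 finds the exponents by a calculation on the half-line. Section 2 introduces the spaces. Section 3 computes the action of $P$ on them, and Section 4 proves solvability and optimality. Section 5 treats large $\lambda$ and evolution problems.

## 1. The exponents, found on the half-line

An *index set* is a function $E\colon\mathbb R\to\mathbb N_0$ that vanishes on $]-\infty,-1]$, has locally finite support, and satisfies $E(\beta+1)\ge E(\beta)$. The points of its support are its *exponents*. A *profile of type $E$ with exponent $\beta$* is a linear combination of the functions $y^\beta\log^ly$, $0\le l<E(\beta)$, on $\mathbb R_+$. We write $\emptyset$ for the zero function, $E_\mu$ for the indicator function of $\mu+\mathbb N_0$, and $E\vee E'$ for the maximum.

Let $j_a$ be the least $j\ge 0$ with $\mu_j\in\mathbb Z$, or $\infty$ if there is none. For $i\in\mathbb N_0$, put
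$$
M_i(\beta)=\#\{(j,k)\in\mathbb N_0^2\mid j\le j_a,\ k\ge i,\ \mu_j+k=\beta\}=M_0(\beta-i). \tag{1.1}
$$
Let $M'$ be $M_0$ with the exponent $a-1$ removed. There are three cases:

- If $a$ is irrational, then $j_a=\infty$ and $M_0\le1$.
- If $a$ has odd denominator $N$ in lowest terms, then $j_a=(N-1)/2$ and $M_0\le1$.
- If $a$ has even denominator, then $j_a=\infty$ and $M_0$ is unbounded.

Fix $\omega\in C^\infty(\mathbb R)$ with $\omega=1$ for $y\le1$ and $\omega=0$ for $y\ge2$. For $\beta>-1$ with $\beta-2a\notin\mathbb Z$, define
$$
A(y^\beta\log^ly)=\partial_\beta^l\bigl(c(\beta)y^{\beta-2a}\bigr),\qquad c(\beta)=\frac{\Gamma(\beta+1)\sin\pi(\beta-a)}{\Gamma(\beta-2a+1)\sin\pi(\beta-2a)}.
$$
Then $A(b(\varrho\,\cdot))=\varrho^{2a}(Ab)(\varrho\,\cdot)$ for $\varrho>0$. The zeros of $c$ are the points of $a+\mathbb Z$, and they are simple.

**Lemma 1.1.** $1^\circ$ *If $b$ is a profile with exponent $\beta$ and $\beta-2a\notin\mathbb Z$, then $r^+|D|^{2a}e^+(\omega b)-Ab\in C^\infty(\overline{\mathbb R}_+)$.*

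$2^\circ$ *Every exponent $\beta$ of $M_i$ has $\beta-2a\notin\mathbb Z$. Whenever $\beta-2a\notin\mathbb Z$, $A$ maps the profiles of type $M_i$ with exponent $\beta$ onto those with exponent $\beta-2a$. The profiles of type $M_i$ with integer exponent are monomials.*

*Proof.* $1^\circ$. For $\eta\ne0$, the Fourier transform of $y_\pm^\beta$ is $\Gamma(\beta+1)(\pm\mathrm i\eta)^{-\beta-1}$. Comparing values at $\eta=\pm1$ gives
$$
|\eta|^{2a}\widehat{y_+^\beta}=c(\beta)\,\widehat{y_+^{\beta-2a}}+c_-(\beta)\,\widehat{y_-^{\beta-2a}}\qquad(\eta\ne0)
$$
with a holomorphic $c_-$. The cutoff changes the Fourier transform by a rapidly decreasing function for $|\eta|\ge1$, and bounded frequencies contribute smooth functions. This proves the claim for $b=y^\beta$, with a remainder holomorphic in $\beta$. Now differentiate in $\beta$.

$2^\circ$. For $0\le j\le j_a$, the number $\mu_j-2a=\mu_{j-1}$ is not an integer. If $\beta-2a\notin\mathbb Z$, no representation of $\beta-2a$ in (1.1) uses $j_a$. Hence
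$$
M_i(\beta)=M_i(\beta-2a)+E_{a-1+i}(\beta). \tag{1.2}
$$
If $M_i(\beta)>0$, then $\beta\ge a-1+i$, so the last term is the order of vanishing of $c$ at $\beta$. By the Leibniz rule, $A$ lowers the degree in $\log y$ by exactly this order, which gives the surjectivity. Finally, an integer exponent has only the representation with $j=j_a$. ∎

Thus the equation $Au=\lambda u$ leads from each exponent $\mu_j$ to the next. The chain ends at an integer, since smooth right-hand sides are covered by the known theory. A logarithm is added whenever the chain meets a zero of $c$.

## 2. Preliminaries and function spaces

### 2.1 Notation and known results

We use the notation of [G23] for restriction $r^+$, extension by zero $e^+$, and the spaces $\overline H^s_q$, $\dot H_q^s$, $B^s_q=B^s_{q,q}$. Functions on $\Omega$ are extended by zero, and $Pu$ stands for $r^+Pe^+u$.

**Hypothesis 2.1.** *$0<a<1$, $\tau>2a$ and $1<q<\infty$. The domain $\Omega$ is bounded and $C^{1+\tau}$, and $P=\operatorname{Op}(p)$ has a classical symbol $p\sim\sum p_j$ in $C^\tau S^{2a}(\mathbb R^n\times\mathbb R^n)$. For $|\xi|\ge1$, $\operatorname{Re}p_0(x,\xi)\ge c|\xi|^{2a}$ with $c>0$, and $p_j(x,-\xi)=(-1)^jp_j(x,\xi)$.*

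This is assumed throughout. All conditions on $\tau$ are strict inequalities, so we may take $\tau\notin\mathbb N$. The function $d\in C^{1+\tau}(\overline\Omega)$ is positive in $\Omega$ and vanishes exactly to first order on $\partial\Omega$. As in [G23], $(-\Delta)^a$ is included by splitting off a smoothing term.

The operator $P$ maps $H_q^{s+2a}(\mathbb R^n)$ to $H^s_q(\mathbb R^n)$ for $|s|<\tau$. Off the diagonal it has a kernel $\mathcal K(x,x-w)$, and for all $\alpha$ and $m$,
$$
\|\partial_w^\alpha\mathcal K(\cdot,w)\|_{C^\tau}\le C|w|^{-n-2a-|\alpha|}\langle w\rangle^{-m}. \tag{2.1}
$$

**Theorem 2.2** ([AG23]; [G23, Ths. 3.2, 3.4, 4.16, 4.17]). *Let $1<r<\infty$. The Dirichlet realization $P_{D,r}$ in $L_r(\Omega)$ has domain $H_r^{a(2a)}(\overline\Omega)$ and spectrum $\Sigma$. The kernel of $P_{D,r}-\lambda$ is a space $N_\lambda$, and its range is the annihilator of a space $N'_{\bar\lambda}$. These two spaces consist of bounded functions, are independent of $r$, and have the same finite dimension.*

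*If $u\in D(P_{D,r})$ and $Pu\in\overline H^s_q(\Omega)$ with $q\ge r$, $0\le s<\tau-2a$, then $u\in H_q^{a(s+2a)}(\overline\Omega)$.*

On the half-space, the transmission spaces are $H_q^{\mu(t)}=\Xi_+^{-\mu}e^+\overline H_q^{t-\mu}$, where $\Xi_+^\mu=\operatorname{Op}((\langle\xi'\rangle+\mathrm i\xi_n)^\mu)$, $\mu>-1$ and $\nu=t-\mu-1/q>-1$. Let $K_0=e^{-y_n\langle D'\rangle}$. By [G15, Sect. 5],
$$
H_q^{\mu(t)}=\dot H^t_q\quad\text{if }\nu<0,\qquad H_q^{\mu(t)}=H_q^{(\mu+1)(t)}+y_n^\mu K_0B_q^\nu\quad\text{if }\nu>0. \tag{2.2}
$$
On $\Omega$ they are defined by localization, with charts of the form $y=F(x)=(x',x_n-\zeta(x'))$, $\zeta\in C^{1+\tau}(\mathbb R^{n-1})$, after a rotation.

### 2.2 Spaces with a given index set

For $Q=(k,m)\in\mathbb N_0\times\mathbb Z^{n-1}$, put
$$
k_Q=k,\quad\ell_Q=2^{-k},\quad z_Q=(2^{-k}m,0),\quad\delta_Q(y)=z_Q+\ell_Qy.
$$
Let $W=\,]-2,2[^{n-1}\times\,]\frac14,4[$, $W_Q=\delta_Q(W)$ and $\|u\|_{t,Q}=\|u\circ\delta_Q\|_{\overline H^t_q(W)}$. The ancestors of $Q$ are $Q^j=(k-j,\lfloor2^{-j}m\rfloor)$, $0\le j\le k$. For a family of numbers $c_Q$, set
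$$
[c_Q]_\kappa=\Bigl(\sum_Q\ell_Q^{\,n-1-\kappa q}|c_Q|^q\Bigr)^{1/q};\qquad\text{then }[c_{Q^j}]_\kappa=2^{j\kappa}[c_Q]_\kappa. \tag{2.3}
$$

If $b$ is a profile with exponent $\beta$, we give $y'^\alpha b(y_n)$ the *degree* $|\alpha|+\beta$. Let $\Pi_E^N$ be the span of these functions with $b$ of type $E$ and degree at most $N$. It is finite-dimensional, and invariant under dilations and tangential translations.

For a sum of products $h(y)b(y_n)$ and a boundary point $z$, we let $T_z^\kappa$ denote the following operation: expand each $h$ at $z$ by Taylor's formula, and keep the terms of degree at most $\kappa$.

For $t,\kappa\in\mathbb R$ and $N\ge\kappa$, let $\mathcal H_E^{t,\kappa}$ be the space of distributions on $\mathbb R^n_+$ with finite norm
$$
\|u\|_{\overline H_q^t(\{y_n>1/2\})}+\Bigl[\inf_{\pi\in\Pi_E^N}\|u-\pi\|_{t,Q}\Bigr]_\kappa .
$$
The main case is
$$
H_q^{E(t)}=\mathcal H_E^{t,\,t-1/q}.
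$$
A *field* for $u$ is a family $\pi_Q\in\Pi_E^\kappa$ with $[\|u-\pi_Q\|_{t,Q}]_\kappa<\infty$.

The spaces $\mathcal H_\emptyset^{t,\kappa}$ are the usual weighted Bessel-potential spaces. By a partition of unity they are retracts of weighted $\ell_q(H^t_q)$-spaces, so they form a complex interpolation scale. Hardy's inequality for integer $t$, followed by interpolation and duality, gives $H_q^{\emptyset(t)}=\dot H^t_q$ for $t>-1/q'$.

A sequence $g=(g_k)_{k\ge0}$ in $C^\infty(\mathbb R^{n-1})$ has *order $\kappa$* if
$$
\sum_k2^{k(\kappa-|\alpha|)q}\|\partial^\alpha g_k\|_{L_q}^q<\infty\quad\text{for every }\alpha.
$$
With a profile $b$, it defines the *layer sum*
$$
L[g,b](y)=\sum_{k\ge0}g_k(y')\,(\omega b)(2^ky_n).
$$
The proofs below also give the corresponding norm estimates, each involving finitely many $\alpha$.

**Lemma 2.3.** $1^\circ$ *Let $g$ have order $\kappa$, and let $b$ be of type $E$. Then $L[g,b]\in\mathcal H_E^{t,\kappa}$ for all $t$, with the field*
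$$
\pi_Q=T^\kappa_{z_Q}\sum_{k\le k_Q}g_k(y')b(2^ky_n). \tag{2.4}
$$
*In particular, $L[g,b]\in\mathcal H_\emptyset^{t,\kappa}$ if the exponent of $b$ exceeds $\kappa$.*

$2^\circ$ *Every $u\in\mathcal H_E^{t,\kappa}$ is the sum of an element of $\mathcal H_\emptyset^{t,\kappa}$ and finitely many such layer sums.*

$3^\circ$ *The spaces $\mathcal H_E^{t,\kappa}$ do not depend on $N$. They are UMD Banach spaces, and form a complex interpolation scale in $(t,\kappa)$.*

*Proof.* $1^\circ$. Let $G_Q$ be the $C^m$-norm of $g_{k_Q}\circ\delta_Q$ on a large fixed ball, with $m$ large. By the Sobolev embedding, $[G_Q]_\kappa<\infty$.

On $W_Q$, the terms with $k\ge k_Q+3$ vanish. Those with $|k-k_Q|\le2$ are bounded by the numbers $G_R$ of nearby boxes. For $k=k_Q-j$ with $j>2$, the cutoff equals $1$. Taylor's formula then bounds the difference between the $k$-th terms of $L[g,b]$ and $\pi_Q$ by $C2^{-j(\kappa+\varepsilon_0)}G_{Q^j}$, in the norm $\|\cdot\|_{t,Q}$. Here $\varepsilon_0>0$ is chosen so that no degree lies in $]\kappa,\kappa+2\varepsilon_0]$. Sum over $j$, using (2.3).

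$2^\circ$. Fix a projection onto $\Pi_E^N$ given by test functions supported in $W\cap\{y_n>1\}$. Transported by $\delta_Q$, it gives $\pi_Q\in\Pi_E^N$, linear in $u$, such that $e_Q=\|u-\pi_Q\|_{t,Q}$ is at most a constant times the infimum. If $W_Q$ meets $W_R$, equivalence of norms on $\Pi_E^N$ gives $\|\pi_Q-\pi_R\|_{t,Q}\le C(e_Q+e_R)$. The $\pi_Q$ with $k_Q=0$ are controlled by the norm of $u$ on $\{y_n>\frac12\}$.

Choose $\vartheta\in C_0^\infty(]-1,1[^{n-1})$ whose integer translates sum to $1$. Put
$$
\vartheta_Q=\vartheta(2^ky'-m),\qquad U_k=\sum_{k_Q=k}\vartheta_Q\pi_Q,\qquad U_{-1}=0,\qquad\omega_k=\omega(2^ky_n).
$$
Summation by parts gives
$$
u=\Bigl((1-\omega_0)u+\sum_Q\vartheta_Q(\omega_{k_Q}-\omega_{k_Q+1})(u-\pi_Q)\Bigr)+\sum_k\omega_k(U_k-U_{k-1}).
$$
The first part, call it $u_0$, lies in $\mathcal H_\emptyset^{t,\kappa}$. For $k\ge1$,
$$
U_k-U_{k-1}=\sum_{k_Q=k,\ k_R=k-1}\vartheta_Q\vartheta_R(\pi_Q-\pi_R).
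$$
Expanding $(\pi_Q-\pi_R)\circ\delta_Q$ in a basis exhibits the second part as finitely many layer sums of order $\kappa$.

$3^\circ$. Independence of $N$ follows from $1^\circ$ and $2^\circ$. Consider the map sending $u$ to $u_0$, the $\pi_Q$ with $k_Q=0$, and the differences $\pi_Q-\pi_R$. It takes values in the product of $\mathcal H_\emptyset^{t,\kappa}$ and a weighted $\ell_q$-space. The displayed formulas define a left inverse, bounded by $1^\circ$. Both maps are independent of $t$ and of $\kappa\le N$. So the spaces are retracts, by common maps, of spaces with the stated properties. ∎

The same proof shows that the estimate defining a field remains true when $W$ is replaced by any box with compact closure in $\mathbb R_+^n$.

Fix a norm $|\cdot|$ on $\Pi_E^\kappa$, and write $|\pi|_z=|\pi(z+\cdot)|$.

**Lemma 2.4.** *Let $t\ge0$, $\kappa=t-1/q$, and let $\pi_Q$ be a field for $u\in H_q^{E(t)}$. For $0\le j\le k_Q$, let $\mathfrak m_{Q,j}$ be the mean of $|u-\pi_Q|$ over the half-ball with center $z_Q$ and radius $2^j\ell_Q$. Then for each $\varepsilon>0$,*
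$$
\bigl[\ell_Q^{\kappa+\varepsilon}|\pi_Q|_{z_Q}\bigr]_\kappa<\infty,\qquad[\mathfrak m_{Q,j}]_\kappa\le C2^{j(\kappa+\varepsilon)}. \tag{2.5}
$$

*Proof.* For $\pi\in\Pi_E^\kappa$ and $\varrho\ge\ell$, one has
$$
|\pi(z+\varrho\,\cdot)|\le C(\varrho/\ell)^{\kappa+\varepsilon}|\pi(z+\ell\,\cdot)|. \tag{2.6}
$$
This proves (2.5) for any field of the function $0$. By Lemma 2.3, two cases remain.

First let $u\in\dot H^t_q$ and $\pi_Q=0$. The part of the half-ball where $y_n\sim2^{j-l}\ell_Q$ contributes at most $C2^{-l}$ times the mean of $\|u\|_{t,R}$ over the boxes of that size meeting it. By Hölder's inequality, this has $\kappa$-norm at most $C2^{-l}2^{(j-l)\kappa}$. We can sum over $l\ge0$, since $\kappa>-1$.

Next let $u=L[g,b]$, with the field (2.4). By (2.6),
$$
\ell_Q^{\kappa+\varepsilon}|\pi_Q|_{z_Q}\le C\sum_l2^{-l(\kappa+\varepsilon)}G_{Q^l},
$$
which gives the first estimate. For the second, we split $u-\pi_Q$ into three parts.

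- The terms of $u$ with $k>k_Q-j$ are treated as in the first case, since $\omega b\in L_1(\mathbb R_+)$.
- The terms of $\pi_Q$ with $k>k_Q-j$ contribute at most $C\sum_{l<j}2^{(j-l)(\kappa+\varepsilon)}G_{Q^l}$, by (2.6).
- The remaining terms are Taylor remainders, contributing at most $C\sum_{l\ge0}2^{-l(\kappa+\varepsilon_0)}G_{Q^{j+l}}$.

Now apply (2.3). ∎

**Lemma 2.5.** *For $\mu>-1$ and $t>\max\{\mu,0\}-1/q'$, one has $H_q^{E_\mu(t)}=H_q^{\mu(t)}$. In particular, $H_q^{E_0(t)}=\overline H_q^t$.*

*Proof.* Suppose first that $\nu=t-\mu-1/q\notin\mathbb N_0$. We claim that for every $t'$,
$$
\mathcal H_{E_0}^{t',\nu}=\mathcal H_\emptyset^{t',\nu}+\sum_{0\le k<\nu}y_n^kK_0B_q^{\nu-k}. \tag{2.7}
$$
By Lemma 2.3, this is clear for $\nu<0$, and otherwise it suffices to consider large integers $t'$. Take $N=t'-1$. By the Poincaré inequality, the left side is then the Sobolev space defined near the boundary by $y_n^{t'-\nu-1/q}\nabla^{t'}u\in L_q$.

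By the classical weighted trace theorem ([T78, Sect. 2.9.2], [MR15]), the normal derivatives of order $k<\nu$ have traces in $B_q^{\nu-k}$, and $y_n^kK_0$ maps $B_q^{\nu-k}$ into this Sobolev space. We can therefore remove the traces successively. What is left lies in $\mathcal H_\emptyset^{t',\nu}$ by Hardy's inequality. This proves (2.7).

Near the boundary, multiplication by $y_n^\mu$ carries $\mathcal H_{E_0}^{t,\nu}$ onto $\mathcal H_{E_\mu}^{t,\nu+\mu}$, and $\mathcal H_\emptyset^{t,\nu}$ onto $\dot H_q^t$. Comparison of (2.7) with the iterated form of (2.2) proves the lemma in this case. The remaining $t$ follow, since both sides are complex interpolation scales. ∎

### 2.3 Bounded domains and the trace

**Lemma 2.6.** *Let the exponents of $E$ be $\ge\beta_0$, and suppose that*
$$
0\le t<\tau,\qquad\kappa=t-1/q<\tau+\beta_0. \tag{2.8}
$$
*If $h\in C^\tau(\mathbb R^n)$ and $u\in H_q^{E(t)}$ has the field $\pi_Q$, then $hu\in H_q^{E(t)}$ has the field $T^\kappa_{z_Q}(h\pi_Q)$. Moreover, for compactly supported functions, $H_q^{E(t)}$ is invariant under local $C^{1+\tau}$-diffeomorphisms $\Psi$ of the closed half-space.*

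*Proof.* Write $z=z_Q$, $\ell=\ell_Q$. Multiplication by $h$ is bounded in $\|\cdot\|_{t,Q}$, uniformly in $Q$. After rescaling by $\delta_Q$, $h$ differs from its Taylor polynomial by $O(\ell^\tau)$ in $C^\tau(W)$. Any $\pi\in\Pi^\kappa_E$ is $O(\ell^{\beta_0-\varepsilon}|\pi|_z)$ after rescaling, with all derivatives. Thus for small $\varepsilon>0$,
$$
\|h\pi-T_z^\kappa(h\pi)\|_{t,Q}\le C\ell^{\kappa+\varepsilon}|\pi|_z,
$$
and (2.5) gives the first claim.

For the second, only small boxes matter. Choose $R$ with $k_R=k_Q$ and $z_R$ nearest to $\Psi(z)$. The map $Q\mapsto R$ has bounded multiplicity, so $[\|(u-\pi_R)\circ\Psi\|_{t,Q}]_\kappa<\infty$.

Let $\Psi^0$ be the Taylor polynomial of $\Psi$ at $z$. Replacing $\Psi$ by $\Psi^0$ changes $\pi_R\circ\Psi$ by $O(\ell^{\tau+\beta_0-\varepsilon}|\pi_R|_{z_R})$. The last component of $\Psi^0$ is $y_n$ times a polynomial that is positive at $z$. So $\pi_R\circ\Psi^0$ is a sum of smooth functions times profiles of type $E$. Apply $T_z^\kappa$ and (2.5) again. ∎

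Under (2.8), we define $H_q^{E(t)}(\overline\Omega)$ by a partition of unity and the charts $F$, using $H_q^t$ in the interior. Lemma 2.3 $3^\circ$ and Lemma 2.5 carry over. We shall also use the following properties.

**(a)** $H_q^{(E\vee E')(t)}=H_q^{E(t)}+H_q^{E'(t)}$. The space $H_q^{E(t)}$ depends only on the values of $E$ on $]-1,t-1/q]$, and equals $\dot H^t_q$ if they vanish.

**(b)** $H_q^{E(t)}(\overline\Omega)\subset H_r^{E(t')}(\overline\Omega)$ for $1<r\le q$ and $0\le t'\le t$. The embedding is compact if $t'<t$.

Here (a) follows from Lemma 2.3, and the embedding in (b) from Hölder's inequality. For compactness, the boxes with $\ell_Q\le\ell$ contribute $O(\ell^{t-t'})$, and Rellich's theorem applies to the finitely many others.

The spaces in (0.3) are
$$
X_q^t=H_q^{M_0(t)}(\overline\Omega).
$$
When $M_0\le1$, (a) and Lemma 2.5 give
$$
X_q^t=H_q^{(a-1)(t)}(\overline\Omega)+\sum_{1\le j\le j_a,\ \mu_j\le t-1/q}H_q^{\mu_j(t)}(\overline\Omega).
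$$
Note that (0.4) gives (2.8) for $t=s+2a$ and $\beta_0=a-1$.

**Lemma 2.7.** *Assume (0.4), and let $t=s+2a$. The functions $u$ with $u/d^{a-1}\in C(\overline\Omega)$ are dense in $X_q^t$, and $\gamma_0^{a-1}$ extends continuously to a map $X_q^t\to B_q^\sigma(\partial\Omega)$. Its kernel is $H_q^{M'(t)}(\overline\Omega)$, and it has a continuous right inverse $K$ with values in $H_q^{(a-1)(t)}(\overline\Omega)$.*

*Proof.* Density follows by truncating the layer sums, since $C_0^\infty(\Omega)$ is dense in $\dot H_q^t$.

On the half-space, (a) and (2.2) give $u=u'+\Gamma(a)^{-1}y_n^{a-1}K_0\varphi$, with $u'\in H_q^{M'(t)}$ and $\varphi\in B_q^\sigma$. By Lemma 2.3, $u'\in\mathcal H_\emptyset^{0,\kappa'}$ for some $\kappa'>a-1$. Hence
$$
\lim_{\varrho\to0}\frac1\varrho\int_\varrho^{2\varrho}\|\Gamma(a)y_n^{1-a}u(\cdot,y_n)-\varphi\|_{L_q}^q\,dy_n=0. \tag{2.9}
$$
So the decomposition is a direct sum of Banach spaces, and $\varphi$ is the pointwise trace when $u/y_n^{a-1}$ is continuous. This proves the flat case.

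In a chart, $d/y_n$ is positive and $C^\tau$. Its powers are multipliers in $B^\sigma_q$, since $\sigma<\tau$. A partition of unity completes the proof. ∎

## 3. Mapping properties

In this section $0\le s<\tau-2a$, $t=s+2a$, $\kappa=t-1/q$ and $i\in\mathbb N_0$. If $i=0$, we also assume $\sigma<\tau$ and set $\beta_0=a-1$. If $i\ge1$, we set $\beta_0=0$. Then (2.8) holds for $M_i$. We write $M_{i,\nu}$ for $M_i$ with the exponents below $\nu$ removed.

### 3.1 The action on layer sums

In a chart, let
$$
\widetilde Pu=(P(u\circ F))\circ F^{-1},\qquad s_0(y')=p_0\bigl((y',\zeta(y')),(-\nabla\zeta(y'),1)\bigr).
$$
Both $s_0$ and $1/s_0$ are $C^\tau$.

**Proposition 3.1.** *Let $b$ be a profile of type $M_i$ with exponent $\beta$, let $g$ have order $\kappa$, and let $h\in C^\tau(\mathbb R^n)$ have compact support. With $g'_k=2^{2ak}g_k$, one has on $\mathbb R^n_+$*
$$
\widetilde P(hL[g,b])-s_0hL[g',Ab]\in\overline H_q^s+H_q^{M_{i+1,\beta+1-2a}(s)}. \tag{3.1}
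$$
*If $b$ is of type $E_{a-1}$, then $\widetilde P(hL[g,b])\in\overline H^s_q$.*

*Proof.* Let $u=hL[g,b]$, with the field $\pi_Q$ given by Lemmas 2.3 and 2.6. Since $u\in L_r$ for some $r>1$, $\widetilde Pu$ is defined. It lies in $\overline H^s_q(\{y_n>\frac12\})$, by the boundedness of $P$ and (2.1).

Put $E'=E_0\vee M_{i+1,\beta+1-2a}$, and take $N>\tau$. Call a family of functions on the boxes $W_Q$ *negligible* if their distances to $\Pi_{E'}^N$, in the norms $\|\cdot\|_{s,Q}$, have finite $(\kappa-2a)$-norm. By (a) and Lemmas 2.3 and 2.6, we must show that
$$
\widetilde Pu-T_{z_Q}^{\kappa-2a}\Bigl(s_0h\sum_{k\le k_Q}g_k'\,(Ab)(2^ky_n)\Bigr) \tag{3.2}
$$
is negligible.

Write $z=z_Q$, $\ell=\ell_Q$, $\pi=\pi_Q$. By (2.5), errors of size $O(\ell^{\kappa-2a+\varepsilon}|\pi|_z)$ are negligible. In terms involving only $\pi$, we may therefore suppose that $\ell$ is small. Let $\chi_z=\chi(y'-z')\omega(y_n)$, where $\chi\in C_0^\infty$ equals $1$ on the unit ball.

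*Step 1: replacing $u$ by $\chi_z\pi$.* Take $\theta\in C_0^\infty(\mathbb R^n_+)$ equal to $1$ near $\overline W$, and let $\theta_Q=\theta\circ\delta_Q^{-1}$. We split a function $v$ into $\theta_Qv$ and $(1-\theta_Q)v$.

The rescaled symbol $p_\ell(x,\xi)=\ell^{2a}p(F^{-1}z+\ell x,\xi/\ell)$ satisfies
$$
\|\partial_\xi^\alpha p_\ell(\cdot,\xi)\|_{C^\tau}\le C(\ell+|\xi|)^{2a-|\alpha|}.
$$
Its high-frequency part is thus uniformly bounded in $C^\tau S^{2a}_{1,0}$, and its low-frequency part maps $L_1$ boundedly to $C^\tau$. The rescaled charts are locally bounded in $C^{1+\tau}$. Hence
$$
\|\widetilde P(\theta_Qv)\|_{s,Q}\le C\ell^{-2a}\|\theta\,(v\circ\delta_Q)\|_{H^t_q}. \tag{3.3}
$$

The kernel of $\widetilde P$ is $\widetilde{\mathcal K}(y,w)=\mathcal K(F^{-1}y,F^{-1}y-F^{-1}w)$. Put $\varrho=\ell+|w-z|$. For $y\in W_Q$ and $w\in\operatorname{supp}(1-\theta_Q)$ we have $|y-w|\ge c\varrho$. By (2.1), the Hölder seminorm of order $\tau$ of $\widetilde{\mathcal K}(\cdot,w)$ on $W_Q$ is $O(\varrho^{-n-2a-\tau})$. Since $s<\tau$, Taylor's formula shows that $\widetilde P((1-\theta_Q)v)$ differs from a polynomial, in $\|\cdot\|_{s,Q}$, by at most
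$$
C\ell^\tau\int\varrho^{-n-2a-\tau}|v(w)|\,dw. \tag{3.4}
$$

Now take $v=u-\chi_z\pi$. Then (3.3) is negligible, because $\pi_Q$ is a field. The quantity (3.4) is at most
$$
C\ell^{-2a}\sum_{j\le k_Q}2^{-j(2a+\tau)}\mathfrak m_{Q,j}+C\ell^\tau\bigl(\langle z\rangle^{-n}\|u\|_{L_1}+|\pi|_z\bigr).
$$
This is negligible by (2.5), since $\kappa<\tau$.

*Step 2: replacing $\widetilde P$ by a smooth operator.* Let $p^0$ be the Taylor polynomial of degree $\lfloor\tau\rfloor$ of $p$ in $x$ at $F^{-1}z$. Let $\zeta^0$ be the Taylor polynomial of degree $\lfloor\tau\rfloor+1$ of $\zeta$ at $z'$. Cut both off smoothly outside a large ball of fixed radius. They define a chart $F^0$ and an operator $\widetilde P^0$, with all smooth seminorms bounded uniformly in $z$.

After rescaling at any scale $\varrho\le C$, the differences $p-p^0$ and $F-F^0$ are $O(\varrho^\tau)$ on bounded sets, in $C^\tau$ and $C^{1+\tau}$ respectively. For the symbol this includes the estimates in $\xi$.

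The rescaled function $\theta_Q\chi_z\pi$ is $O(\ell^{\beta_0-\varepsilon}|\pi|_z)$ in $C_0^\infty$. Replace successively $p$ by $p^0$, the inner map $F$ by $F^0$, and the outer map $F^{-1}$ by $(F^0)^{-1}$. In the last two replacements the function being composed is smooth, and $t<1+\tau$. So each replacement gains a factor $\ell^\tau$ in (3.3).

For the other part, rescaling by $\varrho$ shows that the Hölder seminorm of the difference of the two kernels is $O(\varrho^{-n-2a})$. Altogether, $(\widetilde P-\widetilde P^0)(\chi_z\pi)$ differs from a polynomial by at most
$$
C\Bigl(\ell^{\tau-2a+\beta_0-\varepsilon}+\ell^\tau\int_{\mathbb R^n_+}\varrho^{-n-2a}w_n^{\beta_0-\varepsilon}\,dw\Bigr)|\pi|_z\le C\ell^{\tau+\beta_0-2a-\varepsilon}|\pi|_z .
$$
This is negligible, since $\kappa<\tau+\beta_0$.

*Step 3: the smooth operator.* By the rule for changes of variables, $\widetilde P^0$ has a smooth classical even symbol $\widetilde p\sim\sum\widetilde p_j$, with uniform bounds. Homogeneity and evenness give, for $|\eta_n|\ge1$,
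$$
\partial_{\eta'}^\alpha\widetilde p_j(y,0,\eta_n)=\partial_{\eta'}^\alpha\widetilde p_j(y,0,1)\,|\eta_n|^{2a}\eta_n^{-j-|\alpha|}.
$$
Expand $\widetilde p$ in homogeneous terms and in powers of $\eta'$, keeping the terms with $j+|\alpha|<m_0$, where $m_0$ is large. The remainder and its $y$-derivatives are $O(\langle\eta'\rangle^{m_0}|\eta_n|^{2a-m_0})$.

Let $\phi(y')b_1(y_n)$ be a term of $\pi$, and let $Ib_1(y)=\int_0^yb_1$. The Fourier transform of $\chi(\cdot-z')\phi$ decreases rapidly, and $\partial^m(\omega I^mb_1)-\omega b_1\in C_0^\infty(\mathbb R_+)$. Lemma 1.1 therefore gives, near $z$ and for $y_n>0$,
$$
\widetilde P^0(\chi_z\phi b_1)=\sum_{m<m_0}(D_m\phi)(y)\,(AI^mb_1)(y_n)\quad\text{modulo }C^{m_0-4}. \tag{3.5}
$$
Here the $D_m$ are tangential differential operators with smooth coefficients, $D_0=\widetilde p_0(y,0,1)$, and all bounds are uniform in $z$.

Apply $T_z^{\kappa-2a}$ to the sum. The resulting error and the remainder in (3.5) are negligible. Both $I$ and multiplication by $y_n$ send profiles of type $M_i$ to profiles of type $M_{i+1}$, and raise the exponent by $1$. By Lemma 1.1 $2^\circ$, every term with $m\ge1$ thus lies in $\Pi_{E'}^N$. So does every term containing a positive power of $y_n$ from the expansion of $h$ or $D_0$.

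Finally, $D_0|_{y_n=0}=s_0+O(|y'-z'|^\tau)$, and only Taylor terms of order at most $\kappa-\beta<\tau$ occur. So the terms that remain agree, modulo $\Pi^N_{E'}$, with those subtracted in (3.2). This proves (3.1).

If $b$ is of type $E_{a-1}$, all $AI^mb_1$ vanish, and the proof works with $E'=E_0$. ∎

**Corollary 3.2.** *$P$ is continuous from $H_q^{M_i(t)}(\overline\Omega)$ to $\overline H_q^s(\Omega)+H_q^{M_i(s)}(\overline\Omega)$. If $\sigma<\tau$, it is continuous from $H_q^{(a-1)(t)}(\overline\Omega)$ to $\overline H^s_q(\Omega)$.*

*Proof.* Use a partition of unity and Lemma 2.3. The parts in $\dot H^t_q$ are mapped into $\overline H_q^s$, and Proposition 3.1 applies to the layer sums. Away from the support of a localized term, its image is $C^\tau$ by (2.1). ∎

### 3.2 Removing the singular part of the data

**Proposition 3.3.** *Let $\lambda\in\mathbb C$, $\nu\in\mathbb R$ and $f\in\overline H^s_q(\Omega)+H_q^{M_{i,\nu}(s)}(\overline\Omega)$. There is a $v\in H_q^{M_{i,\nu+2a}(t)}(\overline\Omega)$ with $(P-\lambda)v-f\in\overline H_q^s(\Omega)$.*

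*Proof.* If $\nu>s-1/q$, take $v=0$. Otherwise, modulo $\overline H^s_q$, $f$ is a finite sum of terms $hL[g',b']$ in charts. Here $h$ is a cutoff, $g'$ has order $\kappa-2a$, and $b'$ is of type $M_{i,\nu}$. The terms with integer exponent lie in $\overline H_q^s$, by Lemmas 1.1 and 2.5.

For each of the other terms, Lemma 1.1 provides a profile $b$ of type $M_{i,\nu+2a}$ with $Ab=b'$. Let $v_1$ be the sum of the functions $s_0^{-1}hL[(2^{-2ak}g'_k),b]$. By Proposition 3.1,
$$
(P-\lambda)v_1-f\in\overline H_q^s+H_q^{M_{i,\nu'}(s)},\qquad\nu'=\nu+\min\{1,2a\}.
$$
Finitely many repetitions prove the claim. ∎

## 4. Solvability of the nonhomogeneous problem with a spectral parameter

### 4.1 The main theorem

**Theorem 4.1.** *Assume Hypothesis 2.1. Let $0\le s<\tau-2a$ and $\lambda\in\mathbb C$.*

$1^\circ$ *If $\sigma=s+a+1/q'<\tau$, then*
$$
\{P-\lambda,\gamma_0^{a-1}\}\colon X_q^{s+2a}\to\bigl(\overline H_q^s(\Omega)+X_q^s\bigr)\times B_q^\sigma(\partial\Omega)
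$$
*is Fredholm with index $0$ and kernel $N_\lambda$. It is a homeomorphism if and only if $\lambda\notin\Sigma$. A pair $\{f,\varphi\}$ is in the range if and only if*
$$
\int_\Omega\bigl(f-(P-\lambda)K\varphi\bigr)\bar\psi\,dx=0\quad\text{for all }\psi\in N'_{\bar\lambda}.
$$

$2^\circ$ *With no condition on $\sigma$, the homogeneous problem defines a Fredholm operator*
$$
P-\lambda\colon H_q^{M_1(s+2a)}(\overline\Omega)\to\overline H^s_q(\Omega)+H_q^{M_1(s)}(\overline\Omega).
$$
*Its kernel is $N_\lambda$, and its range is the annihilator of $N'_{\bar\lambda}$.*

*Proof.* Let $t=s+2a$. In case $1^\circ$, let $V=H_q^{M'(t)}(\overline\Omega)$ and $Y=\overline H_q^s+X_q^s$. In case $2^\circ$, let $V$ and $Y$ be the two displayed spaces. In both cases $H_q^{a(t)}\subset V$.

Choose $r>1$ with $1/r>\max\{a,1-a,1/q\}$. The exponents of $M'$ are at least $\min\{a,3a-1\}>2a-1/r$. Those of $M_0$ are at least $a-1>-1/r$. By (a) and (b),
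$$
V\subset\dot H_r^{2a}(\overline\Omega)=D(P_{D,r}),\qquad Y\subset L_r(\Omega).
$$
We claim that
$$
V=\{u\in D(P_{D,r})\mid Pu\in Y\}. \tag{4.1}
$$
The inclusion from left to right is Corollary 3.2. Conversely, let $u\in D(P_{D,r})$ with $Pu\in Y$. Proposition 3.3, with $\lambda=0$ and $\nu=a-1$, gives $v\in V$ with $P(u-v)\in\overline H^s_q$. By Theorem 2.2, $u-v\in H_q^{a(t)}\subset V$.

Since $Y\supset C_0^\infty(\Omega)$, the annihilator of $N'_{\bar\lambda}$ in $Y$ has codimension $\dim N'_{\bar\lambda}$. By (4.1), $P\colon V\to Y$ has kernel $N_0$, and its range is the annihilator of $N'_0$. So it is Fredholm with index $0$.

The embedding $V\subset Y$ is compact by (b). Hence $P-\lambda\colon V\to Y$ is also Fredholm with index $0$. Its kernel lies in $N_\lambda$, and its range lies in the annihilator of $N'_{\bar\lambda}$. Therefore
$$
\dim\ker(P-\lambda)\le\dim N_\lambda=\dim N'_{\bar\lambda}\le\operatorname{codim}(P-\lambda)V.
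$$
The two ends are equal, so both inclusions are equalities. This proves $2^\circ$.

For $1^\circ$, Lemma 2.7 writes $u\in X_q^t$ uniquely as $K\varphi+w$, with $\varphi=\gamma_0^{a-1}u$ and $w\in V$. The equation becomes $(P-\lambda)w=f-(P-\lambda)K\varphi\in Y$, and the statements follow. ∎

By (a) and (b), the spaces $X_q^{s+2a}$ lie in $X_r^{2a}=H_r^{(a-1)(2a)}(\overline\Omega)$ for $r$ near $1$. The solutions obtained for different $q$ and $s$ are therefore consistent with each other and with those of [G23]. Part $2^\circ$ lifts the additional upper bounds on $s$ in [G23, Th. 4.18].

### 4.2 Optimality of the spaces

**Theorem 4.2.** *Assume (0.4).*

$1^\circ$ *If $s<a-1/q'$, then $X_q^{s+2a}=H_q^{(a-1)(s+2a)}(\overline\Omega)$ and $X_q^s\subset\overline H_q^s(\Omega)$. In particular, [G23, Th. 5.4] holds for all $\tau>2a$.*

$2^\circ$ *Let $s\ge a-1/q'$ and $\lambda\ne0$. If $u\in H_q^{(a-1)(s+2a)}(\overline\Omega)$ and $(P-\lambda)u\in\overline H^s_q(\Omega)$, then $\gamma_0^{a-1}u=0$.*

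*Proof.* $1^\circ$. Here $s+2a-1/q<\mu_1$ and $s-1/q<\mu_0$, so (a) applies. For $s=0$, the assumption means $q<(1-a)^{-1}$. Then $\sigma<2a$, and (0.4) reduces to $\tau>2a$.

$2^\circ$. By Corollary 3.2, $\lambda u\in\overline H^s_q$. Since $s-1/q\ge a-1$, the function $u$ lies locally in $\mathcal H_{E_0}^{0,a-1}=\mathcal H_\emptyset^{0,a-1}$. This says that $\int|y_n^{1-a}u|^qy_n^{-1}\,dy<\infty$ near the boundary. By (2.9), the trace vanishes. ∎

**Theorem 4.3.** *Assume (0.4), and let $t=s+2a$, $\lambda\ne0$. Let $E$ be an index set with exponents $\ge a-1$. If $H_q^{E(t)}(\overline\Omega)$ contains every $u\in X_q^t$ with $(P-\lambda)u\in\overline H^s_q(\Omega)$, then it contains $X_q^t$.*

*Proof.* By (a), it suffices to show that $E(\beta)\ge M_0(\beta)$ for each exponent $\beta\le\kappa=t-1/q$ of $M_0$. Write $\beta=\mu_j+i$ as in (1.1), with $i$ minimal. Then
$$
M_i(\beta)=M_0(\beta),\qquad M_i(\beta-1)=M_{i+1}(\beta)=M_0(\beta)-1.
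$$
Let $J=j_a$ if this is finite, and otherwise choose $J$ with $\mu_J>\kappa$. Put $b_0=y^{a-1+i}$, and choose profiles $b_m$ of type $M_i$ with $Ab_m=b_{m-1}$ for $1\le m\le J$. By (1.2), $b_m$ has degree exactly $M_i(\mu_m+i)-1$ in $\log y$.

In a chart, let $u_m=\lambda^ms_0^{-m}h\,\omega b_m$, where the cutoff $h$ equals $1$ near a boundary point. We have $Ab_0=0$ and $u_J\in\overline H^s_q$. So Proposition 3.1 gives
$$
(P-\lambda)\sum_mu_m\in\overline H_q^s+H_q^{M_{i+1}(s)}.
$$
By Proposition 3.3 there is a $v\in H_q^{M_{i+1}(t)}$ such that $u=\sum u_m-v$ has $(P-\lambda)u\in\overline H_q^s$. Thus $u\in H_q^{E(t)}$.

Suppose that $E(\beta)<M_0(\beta)$. Then $u$, $v$ and all $u_m$ with $m\ne j$ lie in a space $H_q^{E''(t)}$ with $E''(\beta)<M_0(\beta)$. Hence so does $h\,\omega b_j$.

Consider the boxes $W_Q$ on which $h\omega=1$. The coefficient of the highest logarithm shows that the distance from $b_j$ to $\Pi^N_{E''}$ in $\|\cdot\|_{t,Q}$ is at least $c\ell_Q^\beta$. Since $\beta\le\kappa$, these distances have infinite $\kappa$-norm. This is a contradiction. ∎

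**Example 4.4.** For $a=\frac13$, the solution spaces are
$$
X_q^t=H_q^{(-2/3)(t)}(\overline\Omega)+\overline H^t_q(\Omega).
$$
For $a=\frac12$ and $\tau>1$, data in $L_2(\Omega)\times H^1(\partial\Omega)$ give solutions in $X_2^1$. This is the sum of $H_2^{(-1/2)(1)}(\overline\Omega)$ and the layer sums of order $\frac12$ with profile $y^{1/2}\log y$. For $\lambda\ne0$, the latter cannot be omitted.

## 5. Uniform estimates and evolution problems

Assume (0.4) throughout this section, and put $\sigma_0=a+1/q'$. Theorems 5.3 and 5.5 use the following property of the homogeneous problem.

**Hypothesis 5.1.** *For some $\lambda_0>0$, the operators $\lambda(P_{D,q}-\lambda)^{-1}$, $\operatorname{Re}\lambda\le-\lambda_0$, exist and form an $\mathcal R$-bounded family on $L_q(\Omega)$.*

This holds for $q=2$ by [G23, Th. 4.2]. It holds for all $q$ when $p_0(x,\xi)>0$ for $x\in\partial\Omega$, by [AG25, Th. 1.1].

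### 5.1 Estimates for large $\lambda$

Let $J$ be the least $j$ with $\mu_j>-1/q$. Then $J\le j_a$, and $J=0$ exactly when $q<(1-a)^{-1}$. Put $b_0=y^{a-1}/\Gamma(a)$, and choose profiles $b_j$ of type $M_0$ with $Ab_j=b_{j-1}$ for $1\le j\le J$.

In a chart with cutoff $h$, define for a sequence $(\varphi_k)$ of order $\sigma_0$
$$
v=\sum_{j=0}^Js_0^{-j}hL[g^j,b_j],\qquad g_k^j=2^{k(1-a)}(2^{-2ak}\lambda)^j\varphi_k. \tag{5.1}
$$

**Lemma 5.2.** *The trace (2.9) of $v$ is $h\sum_k\varphi_k$. With $C$ and $m$ independent of $\lambda$,*
$$
\|v\|_{X_q^{2a}}+\|(P-\lambda)v\|_{L_q}\le C\sum_{j\le J+1,\ |\alpha|\le m}\bigl\|\bigl(2^{k(\sigma_0-2aj-|\alpha|)}\lambda^j\partial^\alpha\varphi_k\bigr)_k\bigr\|_{\ell_q(L_q)}. \tag{5.2}
$$
*If the $\varphi_k$ depend on a time variable $t$, the same holds at each time with $\lambda$ replaced by $-\partial_t-\lambda_0$.*

*Proof.* The right side of (5.2) controls $g^0,\dots,g^{J+1}$ as sequences of order $2a-1/q$. Apply Proposition 3.1 with $s=0$, where the space in (3.1) is $L_q$.

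Modulo $L_q$, the operator $P$ annihilates the term $j=0$. For $j\ge1$ it maps the $j$-th term to $\lambda$ times the preceding one, since $2^{2ak}g_k^j=\lambda g_k^{j-1}$. Thus $(P-\lambda)v$ equals
$$
-s_0^{-J}hL[(2^{2ak}g_k^{J+1}),b_J]
$$
modulo $L_q$. This lies in $L_q$ by Lemma 2.3, since $\mu_J>-1/q$.

All the estimates used are linear in the individual sequences $g^j$, which gives both versions of (5.2). Only the term $j=0$ contributes to the trace. ∎

Let $S_k$ be smooth Fourier cutoffs to $|\eta'|\lesssim2^k$ on $\mathbb R^{n-1}$, with $S_{-1}=0$.

**Theorem 5.3.** *Under Hypothesis 5.1, let $f\in\overline H^s_q(\Omega)$ and $\varphi\in B_q^\sigma(\partial\Omega)$. Uniformly for $\operatorname{Re}\lambda\le-\lambda_0$, the solution of (0.1) satisfies*
$$
\|u\|_{X_q^{s+2a}}+|\lambda|^{1+s/2a}\|u\|_{X_q^0}\le C\bigl(\|f\|_{\overline H_q^s}+|\lambda|^{s/2a}\|f\|_{L_q}+\|\varphi\|_{B_q^\sigma}+|\lambda|^{\sigma/2a}\|\varphi\|_{L_q}\bigr).
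$$

*Proof.* Let first $s=0$. Localize $\varphi$, and choose $k_0\ge0$ with $2^{2ak_0}\sim|\lambda|$. Take $\varphi_k=0$ for $k<k_0$, $\varphi_{k_0}=S_{k_0}\varphi$, and $\varphi_k=(S_k-S_{k-1})\varphi$ for $k>k_0$. The right side of (5.2) is then at most
$$
C\bigl(\|\varphi\|_{B_q^{\sigma_0}}+|\lambda|^{\sigma_0/2a}\|\varphi\|_{L_q}\bigr).
$$
With $v$ summed over the charts, $u=v+(P_{D,q}-\lambda)^{-1}(f-(P-\lambda)v)$. This bounds $u$ in $X_q^{2a}$. Since $L_q\subset X_q^0$, Corollary 3.2 then bounds $\lambda u=Pu-f$ in $X_q^0$.

For $s>0$, Theorem 4.1 at the point $-\lambda_0$ gives
$$
\|u\|_{X_q^{s+2a}}\le C\bigl(\|f\|_{\overline H_q^s}+\|\varphi\|_{B_q^\sigma}+|\lambda|\,\|u\|_{X_q^s}\bigr).
$$
By interpolation,
$$
|\lambda|\|u\|_{X_q^s}\le\varepsilon\|u\|_{X_q^{s+2a}}+C_\varepsilon|\lambda|^{1+s/2a}\|u\|_{X_q^0}.
$$
Estimate the last term by the case $s=0$, and use
$$
|\lambda|^{s/2a}\|\varphi\|_{B_q^{\sigma_0}}\le C\bigl(\|\varphi\|_{B_q^\sigma}+|\lambda|^{\sigma/2a}\|\varphi\|_{L_q}\bigr).\qquad∎
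$$

### 5.2 The exact space of boundary data

From now on $t$ denotes time, $1<p<\infty$, and $L_p(Z)=L_p(\mathbb R;Z)$. Put
$$
\mathbb B^\sigma=L_p(B_q^\sigma(\partial\Omega))\cap F_{p,q}^{\sigma/2a}(\mathbb R;L_q(\partial\Omega)).
$$
The second space is normed by $\|(2^{k\sigma}\Delta_k\psi)_k\|_{L_p(\ell_q(L_q))}$, where $(\Delta_k)_{k\ge0}$ is a Littlewood–Paley decomposition in $t$ with frequencies of size $2^{2ak}$.

Let $\mathbb X^{2a}$ consist of the sums $u=u_1+u_2$ of functions in $L_p(X_q^{2a})$ with
$$
\partial_tu_1\in L_p(L_q(\Omega)),\qquad d^{2aJ}\partial_t^{J+1}u_2\in L_p(L_q(\Omega)).
$$
It carries the infimum norm. For $q<(1-a)^{-1}$ we have $J=0$, so that
$$
\mathbb X^{2a}=L_p(H_q^{(a-1)(2a)}(\overline\Omega))\cap H_p^1(L_q(\Omega)). \tag{5.3}
$$

**Theorem 5.4.** *The trace $\gamma_0^{a-1}$ maps $\mathbb X^{2a}$ continuously onto $\mathbb B^{\sigma_0}$. For any fixed $\lambda_0$, it has a continuous right inverse $\psi\mapsto v$ that preserves support in $\{t\ge0\}$ and satisfies*
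$$
\|(\partial_t+\lambda_0+P)v\|_{L_p(L_q)}\le C\|\psi\|_{\mathbb B^{\sigma_0}}.
$$

*Proof.* We work in a chart. Let $\|\cdot\|$ be the norm in $L_q(\mathbb R^{n-1})$, and let $\mathcal M$ be the maximal operator in $t$.

*Continuity of the trace.* Choose $\rho\in C_0^\infty(]1,2[)$ with $\int\rho b_0=1$, orthogonal to the profiles of type $M'$ with exponent at most $2a-1/q$. Put
$$
\psi^k(y',t)=2^{k(a-1)}\int u(y',2^{-k}y_n,t)\rho(y_n)\,dy_n.
$$
By (2.9), $\psi^k$ tends to the trace $\psi$. The difference $\psi^{k+1}-\psi^k$ vanishes for $u\in\Pi_{M_0}^{2a-1/q}$. On each box it is therefore controlled by the distance from $u$ to that space. Summing, we obtain
$$
\bigl\|\bigl(2^{k\sigma_0}\|\psi-\psi^k\|\bigr)_k\bigr\|_{\ell_q}\le C\|u(t)\|_{X_q^{2a}}.
$$

Split $\psi^k=\psi^k_1+\psi^k_2$ according to $u=u_1+u_2$. Hölder's inequality on the disjoint strips $2^{-k}<y_n<2^{1-k}$ shows that the sequences
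$$
2^{k(\sigma_0-2a)}\|\partial_t\psi_1^k\|\quad\text{and}\quad2^{k(\sigma_0-2a(J+1))}\|\partial_t^{J+1}\psi_2^k\|
$$
lie in $L_p(\ell_q)$. For $k\ge1$,
$$
\|\Delta_k\psi\|\le C\mathcal M\bigl(\|\psi-\psi^k\|+2^{-2ak}\|\partial_t\psi_1^k\|+2^{-2ak(J+1)}\|\partial_t^{J+1}\psi_2^k\|\bigr).
$$
The Fefferman–Stein inequality and Lemma 2.7 now give $\psi\in\mathbb B^{\sigma_0}$.

*The right inverse.* Choose $m_1\in\mathbb N$ with $2am_1>\sigma_0$. Take $\phi\in C_0^\infty(\mathbb R_+)$ with integral $1$ and vanishing moments of orders $1,\dots,m_1$. Let $\Theta_k$ be convolution in $t$ with $2^{2ak}\phi(2^{2ak}t)$, and set
$$
\varphi_k=(S_k\Theta_k-S_{k-1}\Theta_{k-1})\psi=(S_k-S_{k-1})\Theta_k\psi+S_{k-1}(\Theta_k-\Theta_{k-1})\psi.
$$
Then $\sum_k\varphi_k=\psi$, and for all $j$ and $\alpha$,
$$
2^{-k(2aj+|\alpha|)}\|\partial_t^j\partial^\alpha\varphi_k\|\le C\mathcal M\|(S_k-S_{k-1})\psi\|+C\sum_l\min\{1,2^{2am_1(l-k)}\}\,\mathcal M\|\Delta_l\psi\|.
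$$
After multiplication by $2^{k\sigma_0}$, the right side has $L_p(\ell_q)$-norm at most $C\|\psi\|_{\mathbb B^{\sigma_0}}$.

Define $v$ by (5.1) with $\lambda=-\partial_t-\lambda_0$. Lemma 5.2 gives its trace, and bounds $v$ in $L_p(X_q^{2a})$ and $(\partial_t+\lambda_0+P)v$ in $L_p(L_q)$. Moreover,
$$
y_n^{2aJ}\partial_t^{J+1}L[g^j,b_j]=L\bigl[(2^{-2aJk}\partial_t^{J+1}g_k^j),\,y^{2aJ}b_j\bigr].
$$
This is a layer sum of order $-1/q$ whose exponent is at least $\mu_J>-1/q$. So it lies in $L_p(L_q)$, and $v\in\mathbb X^{2a}$. The support property follows from the choice of $\phi$. ∎

Let $\Lambda=\langle D_t\rangle^{1/2a}$, and define
$$
\mathbb X^{s+2a}=\{u\in L_p(X_q^{s+2a})\mid\Lambda^su\in\mathbb X^{2a}\}.
$$

**Theorem 5.5.** *Assume Hypothesis 5.1, and let $f\in L_p(\overline H_q^s(\Omega))\cap H_p^{s/2a}(L_q(\Omega))$. The problem*
$$
(\partial_t+\lambda_0+P)u=f\text{ on }\Omega\times\mathbb R,\qquad\gamma_0^{a-1}u=\psi\text{ on }\partial\Omega\times\mathbb R
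$$
*has a solution $u\in\mathbb X^{s+2a}$ if and only if $\psi\in\mathbb B^\sigma$. The solution is unique in $L_p(X_q^{2a})$ and depends continuously on the data. It vanishes for $t<0$ if the data do.*

*Proof.* Necessity follows from Lemma 2.7 and from Theorem 5.4 applied to $\Lambda^su$.

*Existence for $s=0$.* By Weis' theorem [W01], $\partial_t+\lambda_0+P_{D,q}$ is a homeomorphism from $L_p(D(P_{D,q}))\cap H^1_p(L_q)$ onto $L_p(L_q)$. Its inverse is convolution with a semigroup, so it preserves support in $\{t\ge0\}$. Apply it to $f-(\partial_t+\lambda_0+P)v$, with $v$ from Theorem 5.4, and add $v$.

*Uniqueness.* Let $u$ solve the problem with zero data, and mollify it in $t$. By (4.1), it takes values in $D(P_{D,r})$ for $r$ near $1$. So $u=(-R\partial_t)^mu$ for all $m$, where $R=(P_{D,r}+\lambda_0)^{-1}$. By Theorem 2.2 and the Sobolev embedding, a power of $R$ maps $L_r$ into $D(P_{D,q})$. Hence $u=0$ by the homeomorphism just mentioned.

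*Existence for $s>0$.* For $0\le\theta\le s$, the operator $\Lambda^\theta$ maps $\mathbb B^\sigma$ into $\mathbb B^{\sigma-\theta}$. For the Besov part this follows from
$$
\|(S_k-S_{k-1})\Lambda^\theta\psi\|\le C2^{k\theta}\mathcal M\|(S_k-S_{k-1})\psi\|+C\sum_{l>k}2^{l\theta}\mathcal M\|\Delta_l\psi\|.
$$
The case $s=0$ and uniqueness therefore give $\Lambda^su\in\mathbb X^{2a}$. By the equation, $\partial_t\Lambda^su\in L_p(X_q^0)$.

We now use complex interpolation of Bessel-potential spaces with values in UMD spaces [HNVW16, Th. 5.6.9]. It gives $\Lambda^{s-\theta}f\in L_p(\overline H_q^\theta)$ for $0\le\theta\le s$, and
$$
\Lambda^{s+2a-\theta}u\in L_p(X_q^\theta) \tag{5.4}
$$
for $0\le\theta\le2a$. If (5.4) holds for some $\theta\le s$, then
$$
(P+\lambda_0)\Lambda^{s-\theta}u=\Lambda^{s-\theta}(f-\partial_tu)\in L_p(\overline H_q^\theta+X_q^\theta),\qquad\Lambda^{s-\theta}\psi\in L_p(B_q^{\theta+\sigma_0}).
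$$
Theorem 4.1 then gives (5.4) with $\theta$ replaced by $\theta+2a$. After finitely many steps we reach $\theta=s+2a$. ∎

**Corollary 5.6.** *Let $\tau>2a$, $q<(1-a)^{-1}$ and $I=\,]0,T[$. The trace space of*
$$
L_p(I;H_q^{(a-1)(2a)}(\overline\Omega))\cap H_p^1(I;L_q(\Omega)) \tag{5.5}
$$
*is the space of restrictions to $I$ of functions in $\mathbb B^{a+1/q'}$.*

*Under Hypothesis 5.1, let $f\in L_p(I;L_q(\Omega))$. The problem*
$$
(\partial_t+P)u=f,\qquad\gamma_0^{a-1}u=\psi,\qquad u|_{t=0}=0
$$
*has a solution in (5.5) if and only if $\psi$ is the restriction of a function in $\mathbb B^{a+1/q'}$ that vanishes for $t<0$. The solution is unique.*

*Proof.* A function in (5.5) extends to one in (5.3) by reflection and a cutoff. It can be extended by zero to $t<0$ if its initial value vanishes. Theorem 5.4 thus gives the first statement and the necessity in the second.

For sufficiency, extend the data with compact support in $\{t\ge0\}$, multiply them by $e^{-\lambda_0t}$, and apply Theorem 5.5. Uniqueness holds because $-P_{D,q}$ generates a semigroup. ∎
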